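\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bbr}{\bar{\boldsymbol{\rho}}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bA}{\boldsymbol{\mathcal{A}}}
\newcommand{\bK}{\boldsymbol{\mathcal{K}}}
\newcommand{\bL}{\boldsymbol{\mathcal{L}}}

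\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A Short Proof of Entropic Chaos]{A Short Proof of Entropic Chaos for Mixed Mean-Field Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and Zhang proved an $O(N^{-1})$ bound on the renormalized relative entropy of mixed mean-field jump systems whose jump kernel depends \emph{nonlinearly} on the empirical measure. This paper gives a short, self-contained proof of their theorem, under the same hypotheses and with an explicit constant. The second-order concentration inequality in their proof is replaced by McDiarmid's inequality, applied to martingale increments. The regularity theory for the evolution equations is replaced by a one-step expansion of mild solutions. In a separate final section, a counting argument of Nguyen-Cung and Nguyen is adapted to show that the \emph{second-order bounded difference condition} can be omitted.
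\end{abstract}

\maketitle

\section{Introduction}

In a mean-field system, each of $N$ particles feels the others only through their empirical distribution. When $N$ is large, a fixed number of particles should then behave like independent copies of one nonlinear process. This is called \emph{propagation of chaos}. In the classical case of McKean--Vlasov diffusions with Lipschitz coefficients it is proved by coupling; see the surveys \cite{Sz,CD}.

The \emph{entropy method}, which goes back to Yau \cite{Yau} and was developed for mean-field limits by Jabin and Wang \cite{JW}, works instead with the relative entropy between the law of the system and a product measure. Its main step is an exponential moment bound for a sum with cancellations. For pairwise interactions, Jabin and Wang proved this bound by combinatorics. Lim, Lu and Nolen \cite{LLN} reproved it for bounded kernels, using a martingale and a sharp Marcinkiewicz--Zygmund inequality.

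Lim and Zhang \cite{LZ} extended the method to \emph{mixed mean-field jump processes}. These have generators $\mK+\mA(\mu)$, where $\mK$ moves each particle independently and $\mA(\mu)$ is a bounded jump generator that may depend nonlinearly on the mean field $\mu$. Let $\brho_t$ be the $N$-particle density and $\br_t$ the solution of the averaged mean-field equation. Under first- and second-order bounded difference conditions on the jump kernel, their main theorem states that
\begin{equation}\label{eq:intro}
\mH(\brho_t\|\br_t^{\otimes N})+\log 2\le e^{\beta T}\big(\mH(\brho_0\|\br_0^{\otimes N})+\log 2\big),\qquad 0\le t\le T,
\end{equation}
with $\beta$ independent of $N$. Their proof has two substantial parts. One bounds the entropy production by the mean of an explicit function $F$, by way of classical solutions, resolvent regularization, a chain rule in $L^1$ and three successive approximations. The other controls $F$ by the second-order concentration inequality of G\"otze and Sambale \cite{GS}, which rests on modified logarithmic Sobolev inequalities and the Hoeffding decomposition.

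Our aim is a simpler proof of \eqref{eq:intro}. We keep the scheme of \cite{JW,LZ}, including the function $F$ and its cancellations, and replace both parts.

For the first part, we use only the expansion $u_{t+h}=S_hu_t+hv_t+o(h)$, which every mild solution satisfies. Together with the data processing inequality and $\log z\le z-1$, it bounds the increment of the entropy over one time step. No solution has to be differentiable, and the only approximation left is a truncation of $\brho_0$.

For the second part, we write $F=\sum_kd_k$ as a sum of martingale increments and, after scaling, use
\begin{equation}\label{eq:split}
F\le \log\prod_{k=1}^N(1+d_k)+\sum_{k=1}^Nd_k^2 .
\end{equation}
The product has mean exactly one. The \emph{first} differences of $d_k$ are averages of \emph{second} differences of $F$, so McDiarmid's inequality shows that each $d_k^2$ is of order $1/N$. No second-order concentration theory is needed.

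The use of martingale increments in this problem is due, in the pairwise case, to \cite{LLN}. The inequality behind \eqref{eq:split} is a familiar device for martingales. It is also the starting point of Nguyen-Cung and Nguyen \cite{NN}, who removed a logarithm from an inequality of Bousquet, Klochkov and Zhivotovskiy \cite{BKZ} for stable learning algorithms (see \cite{NN2} for a Hilbert space version). In their setting the product is not a martingale, and they bound its mean by counting fixed points of a random map. Our proof of \eqref{eq:intro} needs no such count. We borrow it only in the last section, to remove the second-order condition from the theorem.

\medskip
\emph{Organization.} Section~\ref{sec:main} describes the model and states the results. Section~\ref{sec:mild} proves the one-step expansion and pointwise bounds for mild solutions. Section~\ref{sec:ent} derives the entropic estimate from a concentration inequality, whose proof in Section~\ref{sec:conc} completes the argument. Section~\ref{sec:first} treats kernels without the second-order condition.

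\section{Settings and Main Results}\label{sec:main}

The model and the hypotheses are those of \cite{LZ}. No result of that paper is used.

\subsection{Notations and standard facts}
Let $\Pi$ be a Polish space with a finite Borel measure $\nu$. Fix $N\ge3$ and put $\bnu=\nu^{\otimes N}$. We identify a probability density with the measure it defines. For $\bx\in\Pi^N$, the vector $\bx_{-k}\in\Pi^{N-1}$ is obtained by deleting $x_k$. For $\by\in\Pi^{N-1}$ we put $\mu(\by)=\frac1{N-1}\sum_j\delta_{y_j}$. We write
\[
\mH(Q\|P)=\int\log\frac{dQ}{dP}\,dQ,\qquad \mH_N=\frac1N\mH,\qquad \Delta(f)=\esssup f-\essinf f .
\]
If $G$ is a function of several variables, then
\[
D_iG=G(\dots,x_i,\dots)-G(\dots,x_i',\dots).
\]
A bound on $D_iG$, or on $D_iD_jG$ with $i\ne j$, is meant for all values of all the variables.

We use two textbook inequalities for a bounded measurable $G$. The first is \emph{Gibbs' inequality}: for probability measures $P$ and $Q$,
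\begin{equation}\label{eq:gibbs}
\int G\,dQ\le \mH(Q\|P)+\log\int e^G\,dP .
\end{equation}
The second is \emph{McDiarmid's inequality} \cite{McD}: if $P$ is a product of $n$ probability measures, $\int G\,dP=0$ and $|D_iG|\le c$ for all $i$, then
\begin{equation}\label{eq:mcd}
P(|G|>r)\le 2\exp\big(-2r^2/(nc^2)\big),\qquad r>0 .
\end{equation}

Throughout, $o(h)$ refers to $h\downarrow0$ with $t$ and $N$ fixed, and for functions it refers to the $L^1$ norm. A continuous $w:[0,T]\to\mathbb R$ satisfies
\begin{equation}\label{eq:dini}
w(t+h)\le w(t)+o(h)\ \text{ for each }t<T\quad\Longrightarrow\quad w\le w(0).
\end{equation}
Indeed, for $\ep>0$ and $\tau\le T$, the largest $t\le\tau$ with $w(t)\le w(0)+\ep t$ must be $\tau$.

\subsection{Adjoint Markov semigroups and jump kernels}
An operator on $L^1$ is \emph{Markov} if it is linear, positive and preserves integrals. An \emph{adjoint Markov semigroup} is a $C_0$-semigroup of Markov operators. Let $S_t=e^{t\mK^*}$ be such a semigroup on $L^1(\nu)$, and assume:
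\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $1\in D(\mK^*)$ and $\kappa:=\|\mK^*1\|_{L^\infty}<\infty$.
\end{enumerate}

To each empirical measure $\mu=\mu(\by)$ is attached a positive jump kernel $\La(x,dy;\mu)$ on $\Pi$. All kernels are jointly measurable in $(x,\by)$. For a signed kernel $\Upsilon$, put $\|\Upsilon\|_{\mJ}=\sup_x\sup_{|\varphi|\le1}|\int\varphi(y)\Upsilon(x,dy)|$. The hypotheses on $\La$ are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For every $\mu$ we have $\|\La(\mu)\|_{\mJ}\le M_\La$, and there is a positive kernel $\La^*(\mu)$ with $\La(x,dy;\mu)\,\nu(dx)=\La^*(y,dx;\mu)\,\nu(dy)$.
\item\label{A2} For every $\mu$ we have $\|\La^*(\mu)\|_{\mJ}\le M_\La^*$.
\item\label{A3} For $\Upsilon=\La,\La^*$ and all $i$, we have $\|D_i\Upsilon(\mu(\by))\|_{\mJ}\le\frac{\Theta}{N-1}$.
\item\label{A4} For $\Upsilon=\La,\La^*$ and all $i\ne j$, we have $\|D_iD_j\Upsilon(\mu(\by))\|_{\mJ}\le\frac{\Theta}{(N-1)(N-2)}$.
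\end{enumerate}
Here the differences act on $\by$. The adjoint jump generator is
\begin{equation}\label{eq:A}
\mA^*(\mu)f(x)=\int_\Pi f(y)\,\La^*(x,dy;\mu)-\La(x,\Pi;\mu)f(x).
\end{equation}

Given $a,b\ge0$, say that a bounded operator $B$ on $L^1$ has \emph{type $(a,b)$} if
\[
\textstyle\int Bf=0\ \text{ for all }f,\qquad B+aI\ \text{ is positive},\qquad B1\le b .
\]
By \ref{A1}, the two terms in \eqref{eq:A} have the same $\nu$-integral. So $\mA^*(\mu)$ has norm at most $2M_\La$ on $L^1(\nu)$, and by \ref{A1} and \ref{A2} it has type $(M_\La,M_\La^*)$.

\subsection{The averaged mean-field equation and the $N$-particle system}
For a probability density $\rho$, the averaged generator is
\[
\bar\mA^*(\rho)f(x)=\int_{\Pi^{N-1}}\mA^*(\mu(\by))f(x)\,d\rho^{\otimes(N-1)}(\by).
\]
It also has type $(M_\La,M_\La^*)$, and
\begin{equation}\label{eq:lip}
\|\bar\mA^*(\rho)-\bar\mA^*(\rho')\|_{L^1\to L^1}\le2M_\La(N-1)\|\rho-\rho'\|_{L^1}.
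\end{equation}
A \emph{mild solution of the averaged mean-field equation} is an $L^1$-continuous curve of probability densities such that
\begin{equation}\label{eq:mf}
\br_t=S_t\br_0+\int_0^tS_{t-s}\,\bar\mA^*(\br_s)\br_s\,ds .
\end{equation}

\begin{remark}
Our proof applies to any such curve. That there is exactly one for each $\br_0$ is routine. Equation \eqref{eq:mf} is equivalent to the same equation with $e^{-M_\La t}S_t$ and $\bar\mA^*+M_\La I$ in place of $S_t$ and $\bar\mA^*$. In that form, Picard iteration preserves probability densities, and by \eqref{eq:lip} it is a contraction in an exponentially weighted supremum norm.
\end{remark}

On $L^1(\bnu)$, the independent motion is the adjoint Markov semigroup $\bS_t=S_t^{\otimes N}$, with generator $\bK^*$. The interaction is the bounded operator
\[
\bA^*f(\bx)=\sum_{k=1}^N\big[\mA^*(\mu(\bx_{-k}))f(\,\cdot\,,\bx_{-k})\big](x_k),
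\]
where the dot stands for the $k$-th variable. It has type $(NM_\La,NM_\La^*)$. By the bounded perturbation theorem \cite[Section~III.1]{EN}, $\bL^*=\bK^*+\bA^*$ generates a $C_0$-semigroup $\bP_t=e^{t\bL^*}$, and
\begin{equation}\label{eq:N}
\bP_tf=\bS_tf+\int_0^t\bS_{t-s}\,\bA^*\bP_sf\,ds,\qquad f\in L^1(\bnu).
\end{equation}

\subsection{Entropic estimates}
The following is \cite[Theorem~2.22]{LZ}, with an explicit value of $\beta$.

\begin{theorem}[Entropic estimate]\label{thm:main}
Assume \ref{K1} and \ref{A1}--\ref{A4}. Let $\brho_0$ and $\br_0$ be probability densities on $\Pi^N$ and $\Pi$ with $\brho_0\log\brho_0\in L^1(\bnu)$ and $\Delta(\log\br_0)<\infty$. Put $\brho_t=\bP_t\brho_0$ and $\bbr_t=\br_t^{\otimes N}$, where $\br_t$ solves \eqref{eq:mf}. Then for every $T\ge0$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\mH_N(\brho_t\|\bbr_t)\le e^{\beta T}\mH_N(\brho_0\|\bbr_0)+\frac{\log2}{N}\big(e^{\beta T}-1\big),
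\end{equation}
where
\[
\beta=20\,\Theta(R+1),\qquad R=\exp\big(\Delta(\log\br_0)+(2\kappa+M_\La+M_\La^*)T\big).
\]
\end{theorem}

A change in one step of the proof gives the following complement.

\begin{theorem}\label{thm:first}
Theorem~\ref{thm:main} remains true without \ref{A4}, with $\beta=28\,\Theta(R+1)$.
\end{theorem}

\section{Mild Solutions of the Evolution Equations}\label{sec:mild}

One lemma covers both \eqref{eq:mf} and \eqref{eq:N}. By \ref{K1}, the derivative of $e^{\pm\kappa t}S_t1$ is $e^{\pm\kappa t}S_t(\mK^*1\pm\kappa)$, which has sign $\pm$. Hence
\begin{equation}\label{eq:S1}
e^{-\kappa t}\le S_t1\le e^{\kappa t}.
\end{equation}
The same bounds hold for $\bS_t1=(S_t1)^{\otimes N}$, with $N\kappa$ in place of $\kappa$.

\begin{lemma}\label{lem:mild}
On a finite measure space, let $S_t$ be an adjoint Markov semigroup satisfying \eqref{eq:S1}, and let each $B_t$ have type $(a,b)$. Suppose that $u_t$ and $B_tu_t$ are continuous curves in $L^1$ and that $u_t=S_tu_0+\int_0^tS_{t-s}B_su_s\,ds$. Then
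\begin{equation}\label{eq:step}
u_{t+h}=S_hu_t+hB_tu_t+o(h).
\end{equation}
Moreover, for every constant $m\ge0$,
\[
u_0\le m\ \Longrightarrow\ u_t\le me^{(\kappa+b)t},\qquad\quad u_0\ge m\ \Longrightarrow\ u_t\ge me^{-(\kappa+a)t}.
\]
\end{lemma}

\begin{proof}
We have $u_{t+h}-S_hu_t=\int_t^{t+h}S_{t+h-s}B_su_s\,ds$. Strong continuity gives \eqref{eq:step}, and also $u_{t+h}=Vu_t+o(h)$ with $V=S_h(I+hB_t)$. If $ha\le1$, then $V$ is Markov and
\[
e^{-\kappa h}(1-ah)\le V1\le e^{\kappa h}(1+bh).
\]
The constants $c_t=me^{(\kappa+b)t}$ therefore satisfy $Vc_t\le c_{t+h}$, so
\[
u_{t+h}-c_{t+h}\le V\big[(u_t-c_t)^+\big]+o(h).
\]
Thus $w(t)=\int(u_t-c_t)^+$ satisfies $w(t+h)\le w(t)+o(h)$. If $u_0\le m$, then $w\equiv0$ by \eqref{eq:dini}. For the lower bound, take $c_t=me^{-(\kappa+a)t}$, so that $Vc_t\ge c_{t+h}+o(h)$, and argue in the same way with $w(t)=\int(c_t-u_t)^+$.
\end{proof}

\begin{corollary}\label{cor:bounds}
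Assume \ref{K1}, \ref{A1}, \ref{A2} and $\Delta(\log\br_0)<\infty$, and fix $T\ge 0$.

(i) There is $c>0$ such that $c\le\br_t\le Rc$ for all $t\in[0,T]$.

(ii) Each $\bP_t$ is Markov. If $f\ge0$ is bounded above, or bounded away from zero, then so is $\bP_tf$, uniformly for $t\in[0,T]$.
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{lem:mild} to \eqref{eq:mf} with $m=\esssup\br_0$ and with $m=\essinf\br_0$. The required continuity follows from \eqref{eq:lip}. For (ii), apply it to \eqref{eq:N}. The case $m=0$ gives positivity, and integrating \eqref{eq:N} shows that integrals are preserved.
\end{proof}

\section{Proof of the Entropic Estimate (Theorem~\ref{thm:main})}\label{sec:ent}

\subsection{A one-step inequality for relative entropy}
For $t\in[0,T]$, choose a Borel version of $\br_t$ that satisfies Corollary~\ref{cor:bounds}(i) everywhere. Following \cite{LZ}, define
\begin{equation}\label{eq:F}
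F_t=\sum_{k=1}^Ng_k,\qquad g_k(\bx)=\frac{\big[\mA^*(\mu(\bx_{-k}))\br_t-\bar\mA^*(\br_t)\br_t\big](x_k)}{\br_t(x_k)} .
\end{equation}
These functions are bounded and defined at every point. Put $W(t)=\mH(\brho_t\|\bbr_t)$.

\begin{lemma}\label{lem:ent}
If $\brho_0$ is bounded, then $W$ is continuous on $[0,T]$, and for each $t<T$,
\[
W(t+h)\le W(t)+h\int F_t\,d\brho_t+o(h).
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:bounds}, the functions $\brho_t$, $\log\bbr_t$ and $\log\bP_h\bbr_t$ are bounded uniformly for $t,h\in[0,T]$. In particular, $W$ is continuous by bounded convergence.

Apply \eqref{eq:step} to \eqref{eq:N} and to \eqref{eq:mf}. In the second case, expand the $N$-th tensor power by multilinearity and use $S_h\br_t\to\br_t$. This gives
\begin{align*}
\bP_h\bbr_t&=\bS_h\bbr_t+h\bA^*\bbr_t+o(h),\\
\bbr_{t+h}&=\bS_h\bbr_t+h\sum_{k=1}^N\br_t^{\otimes(k-1)}\otimes\bar\mA^*(\br_t)\br_t\otimes\br_t^{\otimes(N-k)}+o(h).
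\end{align*}
On subtracting, the term containing the independent motion cancels:
\begin{equation}\label{eq:defect}
\bP_h\bbr_t-\bbr_{t+h}=hF_t\,\bbr_t+o(h).
\end{equation}

Next, the data processing inequality gives $\mH(\bP_h\brho_t\|\bP_h\bbr_t)\le W(t)$. To recall its proof, write $u\log(u/v)=\sup_{q\in\mathbb Q}(qu-e^{q-1}v)$ with $u=\brho_t$ and $v=\bbr_t$. Positivity of $\bP_h$ yields $\bP_hu\log(\bP_hu/\bP_hv)\le\bP_h[u\log(u/v)]$, and one integrates.

Since $\brho_{t+h}=\bP_h\brho_t$ and $\log z\le z-1$, it follows that
\begin{align*}
W(t+h)&=\mH(\bP_h\brho_t\|\bP_h\bbr_t)+\int\brho_{t+h}\log\frac{\bP_h\bbr_t}{\bbr_{t+h}}\,d\bnu\\
&\le W(t)+\int\frac{\brho_{t+h}}{\bbr_{t+h}}\big(\bP_h\bbr_t-\bbr_{t+h}\big)\,d\bnu .
\end{align*}
The ratio $\brho_{t+h}/\bbr_{t+h}$ is uniformly bounded and tends to $\brho_t/\bbr_t$ in $L^1$. Inserting \eqref{eq:defect} proves the lemma.
\end{proof}

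\subsection{A concentration inequality}\label{subsec:conc}
Let $\rho$ be a probability measure on $\Pi$ and let $P=\rho^{\otimes N}$. Write $\E_k$ for integration in $x_k$ against $\rho$, and put $\E_{-k}=\prod_{i\ne k}\E_i$ and $\E=\prod_i\E_i$. For bounded measurable functions $g_1,\dots,g_N$ on $\Pi^N$ and a constant $C\ge0$, consider the following conditions.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\E_kg_k\equiv0$ and $\E_{-k}g_k\equiv0$ for all $k$.
\item\label{G2} $|D_ig_k|\le\frac{C}{N-1}$ for $i\ne k$.
\item\label{G3} $|D_iD_jg_k|\le\frac{C}{(N-1)(N-2)}$ for distinct $i,j,k$.
\end{enumerate}

\begin{lemma}\label{lem:conc}
Under \ref{G1}--\ref{G3}, the sum $F=\sum_kg_k$ satisfies
\[
\int F\,dQ\le20\,C\big(\mH(Q\|P)+\log2\big)
\]
for every probability measure $Q$ on $\Pi^N$.
\end{lemma}

The proof is given in Section~\ref{sec:conc}.

\subsection{Verification of Conditions \ref{G1}--\ref{G3}}\label{subsec:verify}
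Take $\rho=\br_t$ and $g_k$ from \eqref{eq:F}. Both terms in the numerator of $g_k$ have $\nu$-integral zero, so $\E_kg_k=0$. The second term is the average of the first over $\bx_{-k}$, so $\E_{-k}g_k=0$. Up to a function of $x_k$ alone, $g_k$ equals
\[
\int_\Pi\frac{\br_t(y)}{\br_t(x_k)}\,\La^*(x_k,dy;\mu(\bx_{-k}))-\La(x_k,\Pi;\mu(\bx_{-k})),
\]
and the integrand lies in $[0,R]$. Hence \ref{A3} gives \ref{G2} and \ref{A4} gives \ref{G3}, both with $C=\Theta(R+1)$.

\subsection{Conclusion}
Suppose first that $\brho_0$ is bounded. Lemma~\ref{lem:ent} and Lemma~\ref{lem:conc} with $Q=\brho_t$ give
\[
W(t+h)+\log2\le(1+\beta h)\big(W(t)+\log2\big)+o(h).
\]
Applying \eqref{eq:dini} to $e^{-\beta t}(W(t)+\log2)$, we obtain
\begin{equation}\label{eq:final}
\mH(\brho_t\|\bbr_t)+\log2\le e^{\beta t}\big(\mH(\brho_0\|\bbr_0)+\log2\big),\qquad t\in[0,T].
\end{equation}

In general, apply \eqref{eq:final} to the probability density $\brho_0^{(n)}$ proportional to $\min(\brho_0,n)$. As $n\to\infty$, dominated convergence gives $\brho_0^{(n)}\to\brho_0$ in $L^1$ and $\mH(\brho_0^{(n)}\|\bbr_0)\to\mH(\brho_0\|\bbr_0)$. For fixed $t$ we have $\bP_t\brho_0^{(n)}\to\brho_t$ in $L^1$, hence almost everywhere along a subsequence. The entropy integrand is at least $-\bbr_t$, so Fatou's lemma gives \eqref{eq:final} for $\brho_0$. Dividing by $N$ proves \eqref{eq:main}. \qed

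\section{The Concentration Inequality (Proof of Lemma~\ref{lem:conc})}\label{sec:conc}

We keep the notation of Section~\ref{subsec:conc} and write $H=\mH(Q\|P)$. The next lemma carries out the splitting \eqref{eq:split}; compare \cite[Section~3.2]{NN}.

\begin{lemma}\label{lem:split}
Let $u_1,\dots,u_N$ be bounded measurable functions on $\Pi^N$ such that
\[
\E_{-k}u_k\equiv0,\qquad |D_iu_k|\le\frac1{2(N-1)}\quad(i\ne k),\qquad \E\prod_{k=1}^N(1+u_k)\le2 .
\]
Then $\int\sum_ku_k\,dQ\le2(H+\log2)$.
\end{lemma}

\begin{proof}
For fixed $x_k$, the function $u_k$ has mean zero and oscillation at most $\frac12$, so $|u_k|\le\frac12$. For $u\ge-\frac12$ we have $u\le\log(1+u)+u^2$, because the right side minus the left vanishes at $0$ and has derivative $u(1+2u)/(1+u)$. It therefore suffices to bound the $Q$-means of $\sum_k\log(1+u_k)$ and of $\sum_ku_k^2$ by $H+\log2$.

The first bound is \eqref{eq:gibbs} with $G=\log\prod_k(1+u_k)$. For the second, \eqref{eq:mcd} with $x_k$ fixed gives $P(Nu_k^2>s)\le2e^{-8s(N-1)/N}\le2e^{-4s}$. Hence
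\[
\E e^{Nu_k^2}\le1+\int_0^\infty2e^{-3s}\,ds\le2 .
\]
By \eqref{eq:gibbs}, $\int Nu_k^2\,dQ\le H+\log2$. Now average over $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
If $C=0$, then $F=0$ by \ref{G1} and \ref{G2}. So let $C>0$.

By \ref{G1}, $\E_{-j}F=0$ for every $j$, and in particular $\E F=0$. For $i\ne j$, apply \ref{G2} to $g_i$ and $g_j$, and \ref{G3} to the other $N-2$ summands. This gives
\begin{equation}\label{eq:DD}
|D_iD_jF|\le\frac{2C}{N-1}+\frac{2C}{N-1}+\frac{C}{N-1}=\frac{5C}{N-1}.
\end{equation}
Write $F=\sum_jd_j$, with the martingale increments
\[
d_j=(I-\E_j)\,\E_{j+1}\cdots\E_NF .
\]
The functions $u_j=d_j/(10C)$ satisfy the three hypotheses of Lemma~\ref{lem:split}.
\begin{itemize}
\item The operators $\E_i$ commute and $\E_{-j}F=0$, so $\E_{-j}u_j=0$.
\item For $i>j$ we have $D_iu_j=0$. For $i<j$, note that $d_j$ is the average of $D_jF$ over $x_j',x_{j+1},\dots,x_N$. So \eqref{eq:DD} gives $|D_iu_j|\le\frac1{2(N-1)}$.
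\item The function $u_j$ depends only on $x_1,\dots,x_j$, and $\E_ju_j=0$. Integrating in the order $x_N,\dots,x_1$ gives $\E\prod_j(1+u_j)=1$.
\end{itemize}
Since $F=10C\sum_ju_j$, the lemma follows.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Entropic Chaos without the Second-Order Condition (Theorem~\ref{thm:first})}\label{sec:first}

Condition \ref{A4} was used only to pass from the $g_k$ to the increments $d_k$. Without it, we apply Lemma~\ref{lem:split} to the $g_k$ themselves, and the mean of the product has to be estimated.

For the uniform measure on $\{-1,1\}^N$, this estimate and its proof by counting are due to Nguyen-Cung and Nguyen \cite[Lemma~3]{NN}. They pass to general product spaces by a two-copy symmetrization of moments, which leaves a centering error to be bounded. We introduce the two copies in the product instead, where they give an exact identity.

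\begin{lemma}\label{lem:count}
If $u_1,\dots,u_N$ satisfy \ref{G1} and \ref{G2} with $C=\frac1{14}$, then
\[
Z:=\E\prod_{k=1}^N(1+u_k)\le2 .
\]
\end{lemma}

\begin{proof}
As before, $|u_k|\le\frac1{14}$. For $1\le k\le N$, let $Y_k^+$ and $Y_k^-$ have law $\rho$, and let $U_k$ be uniform on $[-1,1]$, all independent. For $\ep\in\{-1,1\}^N$ put $\bY^\ep=(Y_k^{\ep_k})_k$. Listing the $k$-th variable of $u_k$ first, define
\[
a_k(\ep)=u_k(Y_k^+,\bY^\ep_{-k})-u_k(Y_k^-,\bY^\ep_{-k})\in[-\tfrac17,\tfrac17].
\]
Let $A_\ep$ be the event that $\ep_kU_k<\ep_ka_k(\ep)$ for all $k$, and let $X=\sum_\ep\mathbf 1_{A_\ep}$. Then
\[
\mathbb P(A_\ep\mid Y)=2^{-N}\prod_{k=1}^N\Big(1+u_k(\bY^\ep)-u_k(Y_k^{-\ep_k},\bY_{-k}^\ep)\Big).
\]
The variable $Y_k^{-\ep_k}$ occurs only in the last term of the $k$-th factor, and integrating it removes that term because $\E_ku_k=0$. Hence $\mathbb P(A_\ep)=2^{-N}Z$ and $\E X=Z$.

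Suppose that $\ep$ and $\ep'$ differ in exactly $s\ge1$ coordinates. On $A_\ep\cap A_{\ep'}$, for each such coordinate $k$, the variable $U_k$ lies between $a_k(\ep)$ and $a_k(\ep')$. By \ref{G2},
\[
|a_k(\ep)-a_k(\ep')|\le\frac{s-1}{7(N-1)}\le\frac{s}{7N}.
\]
Given $Y$ and $A_\ep$, the $U_k$ are independent and uniform on intervals of length at least $\frac67$. So $\mathbb P(A_{\ep'}\mid A_\ep)\le(s/(6N))^s$. Using $\binom Ns\le(eN/s)^s$, we conclude that
\[
Z^2\le\E X^2=\sum_\ep\mathbb P(A_\ep)\sum_{\ep'}\mathbb P(A_{\ep'}\mid A_\ep)\le Z\sum_{s\ge0}(e/6)^s\le2Z. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Section~\ref{subsec:verify} gives \ref{G1} and \ref{G2} with $C=\Theta(R+1)$ without using \ref{A4}, and we may again assume $C>0$. Lemmas~\ref{lem:count} and~\ref{lem:split}, applied to $u_k=g_k/(14C)$, give $\int F_t\,dQ\le28\,C(H+\log2)$. Use this bound in place of Lemma~\ref{lem:conc} in Section~\ref{sec:ent}.
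\end{proof}

\begin{example}
Let $\Pi=\{-1,1\}$ with counting measure, and let each particle change sign at rate $|\int x\,d\mu(x)|$. Then $\La^*=\La$, and \ref{A1}--\ref{A3} hold with $M_\La=M_\La^*=1$ and $\Theta=2$. For odd $N$, a second difference of the rate equals $4/(N-1)$, so \ref{A4} would require $\Theta\ge4(N-2)$. Thus Theorem~\ref{thm:first} gives an estimate uniform in $N$ where Theorem~\ref{thm:main} does not.
\end{example}

\end{document}
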